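\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\om}{\omega}
\newcommand{\ob}{\bar{\omega}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Frames of extremal odd unimodular lattices
from sums of three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each of the dimensions $12,16,20,28,32,36,40$ and $44$, we construct an
extremal (in dimension $28$, optimal) odd unimodular lattice that has a
$k$-frame for every integer $k$ not less than its minimum norm.
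This gives a new proof of Harada's theorem on such frames and on extremal
Type~I $\ZZ_k$-codes. The proof uses the three-square theorem and one
small quaternion matrix per dimension. It needs neither modular forms nor a
computer. In dimensions $40$ and $44$, it also shows that one lattice serves
for all $k$.
\end{abstract}

\section{Introduction}\label{Sec:1}

A $k$-frame of a lattice in dimension $n$ is a set of $n$ pairwise orthogonal
lattice vectors of norm $k$. Through Construction~A, the $k$-frames of
unimodular lattices correspond to self-dual $\ZZ_k$-codes. One lattice with
large minimum norm and many frames therefore supplies good codes over many
rings.

Chapman~\cite{Chapman} and Gulliver and Harada~\cite{GH01} found $2k$-frames in
the Leech lattice for all $k\ge2$. Harada and Miezaki~\cite{HM12} treated even
unimodular lattices in dimensions $32$ to $64$, and Miezaki~\cite{Miezaki}
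treated the odd Leech lattice. Harada~\cite{Harada} then obtained the following
two results, except that in dimensions $40$ and $44$ his lattice depends on
$k$. Put
\[
\mu_{12}=\mu_{16}=\mu_{20}=2,\qquad \mu_{28}=3,\qquad
\mu_{32}=\mu_{36}=\mu_{40}=\mu_{44}=4 .
\]

\begin{thm}\label{thm:main}
For $n=12,16,20,28,32,36,40,44$, there is an odd unimodular lattice $L_n$ in
dimension $n$ with minimum norm $\mu_n$ which contains a $k$-frame if and only
if $k\ge\mu_n$. It is optimal for $n=28$ and extremal otherwise.
\end{thm}

\begin{cor}\label{cor:main}
Let $k\ge2$. Extremal Type~I $\ZZ_k$-codes exist for the lengths
$12,16,20,36,40$ and $44$, and they exist for length $32$ if and only if
$k\ne3$. A near-extremal Type~I $\ZZ_k$-code of length $28$ exists.
\end{cor}

The proof in~\cite{Harada} produces frames whose norms are the values of
certain quaternary quadratic forms. That these forms represent all but a few
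primes is shown with cusp forms and computer calculation (see~\cite{HM13}).
Each missing value of $k$ then requires a separate code, and the minimum norms
and isometries are verified by {\sc Magma}.

We start instead from a Hermitian quaternion matrix $S$ with $S^2=wI$. For a
pure quaternion $q$, the map $x\mapsto xS+qx$ multiplies norms by $w+|q|^2$.
The three-square theorem then gives frames of all the required odd norms,
with no exceptional primes. The minimum norms are found by short calculations
over $\FF_4$.

Several ingredients come from earlier work. Linear families of frames, and
Lemma~\ref{lem:frame}, are taken from~\cite{Chapman}. The identity for
$xS+qx$ is of the kind familiar from orthogonal designs~\cite{GS}. Fixing one
of four squares and varying the other three is the device behind Cauchy's lemma
on polygonal numbers. Bachoc~\cite{Bachoc} used the Hurwitz order modulo $2$ to
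construct lattices, and Lemma~\ref{lem:cong}\,(c) is a shadow argument in the
sense of~\cite{CS-odd}.

By uniqueness~\cite[Table~16.7]{SPLAG}, $L_{12}$ and $L_{16}$ are the lattices
$D_{12}^+$ and $D_8^2$ of~\cite{Harada}. In dimensions $20$ to $36$, the
examples in~\cite{Harada} are particular lattices identified by computer. We do
not compare ours with them, so the statements there about those individual
lattices are not reproved here. Nor do we treat its side results on even
lattices and on dimension $48$.

Section~\ref{sec:Pre} collects definitions and the classical facts we need.
Section~\ref{sec:frame} constructs the lattices and their frames and describes
their short vectors. Section~\ref{sec:main} gives the eight matrices and
completes the proofs.

\section{Preliminaries}\label{sec:Pre}

\subsection{Unimodular lattices and self-dual codes}

The norm of a vector $x$ is $(x,x)$. A lattice is {\em unimodular} if it is
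integral with determinant $1$, and {\em odd} if some norm is odd. For the
dimensions in Theorem~\ref{thm:main}, a unimodular lattice has minimum norm at
most $2\lfloor n/24\rfloor+2$~\cite{RS-bound}, and it is {\em extremal} when
equality holds. In dimension $28$ the largest possible minimum norm is
$3$~\cite{CS-odd}, and lattices attaining it are {\em optimal}.

A $\ZZ_k$-code $C\subset\ZZ_k^n$ is {\em self-dual} if it is a submodule with
$C=C^\perp$. The Euclidean weight of a word is the least norm of a lift to
$\ZZ^n$, and $d_E(C)$ is the least Euclidean weight of a nonzero codeword.
A self-dual code is {\em Type~II} if $k$ is even and $2k$ divides all Euclidean
weights, and {\em Type~I} otherwise. For our lengths, following~\cite{Harada},
we call $C$ {\em extremal} if $d_E(C)=2k\lfloor n/24\rfloor+2k$, and
{\em near-extremal} if $d_E(C)$ is smaller than this by $k$.

\subsection{Construction A and $k$-frames}

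If $C$ is self-dual, then
$A_k(C)=k^{-1/2}\{x\in\ZZ^n\mid x\bmod k\in C\}$
is unimodular with minimum norm $\min\{k,d_E(C)/k\}$. It is odd exactly when
$C$ is Type~I. Every unimodular lattice with a $k$-frame is isometric to some
$A_k(C)$ (see~\cite{BDHO,HMV}).

\begin{lem}[{\cite[Lemma~5.1]{Chapman}}]\label{lem:frame}
In a dimension divisible by $4$, a lattice with a $k$-frame has a $km$-frame
for every $m\ge1$.
\end{lem}
\begin{proof}
By the four-square theorem, some quaternion with integer coordinates has norm
$m$. Split the frame into quadruples, and apply to each the $4\times4$ matrix
of multiplication by this quaternion.
\end{proof}

\subsection{Hurwitz quaternions}

Let $\HH$ be the real quaternion algebra, and set
\[
Q=\{\pm1,\pm\bi,\pm\bj,\pm\bk\},\qquad
\om=\tfrac12(-1+\bi+\bj+\bk),\qquad \delta=1+\bi .
\]
Let $\Lambda$ be the $\ZZ$-span of $Q$, and let $\OO=\Lambda+\ZZ\om$ be the
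Hurwitz order. We use the following standard facts (see~\cite{Bachoc,CSm}).

The elements of even norm in $\OO$ form the two-sided ideal $P=\delta\OO$. They
are the elements of $\Lambda$ with even coordinate sum. We have
$\OO/P=\FF_4=\{0,1,\om,\ob\}$, and the units in the three nonzero classes form
the cosets $Q,Q\om,Q\ob$. For a unit $g$, the set $\Lambda g$ consists of the
elements congruent to $0$ or $g$ modulo $P$. Identifying $\FF_4$ with
$\ZZ[\om]/2\ZZ[\om]$, we have
\[
\OO/2\OO=\FF_4\oplus\delta\FF_4,\qquad \delta^2=0,\qquad
c\delta=\delta\bar c\quad(c\in\FF_4).
\]
Note that $\pm\bi\equiv1+\delta$ and $\bj\pm\bk\equiv\delta \pmod{2\OO}$.

Vectors are rows, $e_s$ is the $s$th unit vector, and $A^*$ is the conjugate
transpose of $A$. We regard $\HH^r$ as $\RR^{4r}$ with
$(x,z)=\operatorname{Re}(xz^*)$. For $x,z\in\OO^r$, the number $2(x,z)$ is an
integer. Its parity is $\sum_s\Tr(x_s\bar z_s)$, computed in $\FF_4$, where
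$\Tr(c)=c+\bar c$. We write $J$ for an all-one matrix and $Z$ for the
$3\times3$ permutation matrix with $Z_{a,a+1}=1$ $(a\in\ZZ_3)$.

\subsection{A number theoretical lemma}

\begin{lem}\label{lem:three}
Let $m>0$. Suppose that $m\equiv1\pmod4$ and $q_0=\bi$, or that
$m\equiv2\pmod4$ and $q_0=\bj+\bk$. Then there is a pure quaternion
$q\in\Lambda$ with $|q|^2=m$ and $q-q_0\in2P$.
\end{lem}
\begin{proof}
A positive integer not of the form $4^a(8b+7)$ is a sum of three
squares~\cite[Chap.~IV, Appendix]{Serre}, so $m$ is one. Exactly one of the
squares is odd in the first case, and exactly two in the second. After
permuting them, we get a pure $q$ of norm $m$ with $(q-q_0)/2\in\Lambda$.
Changing the sign of an odd coordinate of $q$ changes the parity of the
coordinate sum of $(q-q_0)/2$. One of the two signs therefore works.
\end{proof}

\section{Construction of lattices with many frames}\label{sec:frame}

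Throughout this section, $S$ is an $r\times r$ matrix over $\OO$ with
\[
S^*=S,\qquad S^2=wI,\qquad w\in\{4,8,9\},
\]
and $u=(u_1,\dots,u_r)$ has entries in $\{1,\om,\ob\}$. Put $q_0=\bj+\bk$ if
$w$ is even and $q_0=\bi$ if $w=9$. Put $k_0=(w+|q_0|^2)/2$, so that $k_0=3$
for $w=4$ and $k_0=5$ otherwise.

The lattice $F=\Lambda u_1\oplus\dots\oplus\Lambda u_r$ contains $P^r$. It has
the orthonormal basis $\{gu_se_s\mid g=1,\bi,\bj,\bk,\ 1\le s\le r\}$. Define
\[
\theta(x)=\tfrac12(xS-q_0x),\qquad
M=\{x\in\OO^r\mid\theta(x)\in F\},\qquad
L(S,u)=\tfrac1{\sqrt2}M .
\]

\subsection{Frames of norm $4$ and of odd norm}

\begin{prop}\label{prop:const}
$L(S,u)$ is an odd unimodular lattice in dimension $4r$. It contains a
$4$-frame, and a $k$-frame for every odd $k\ge k_0$.
\end{prop}
\begin{proof}
For pure $q$, let $T_q(x)=xS+qx$. Left and right multiplications commute, so
$T_{-q}$ is the adjoint of $T_q$ and $T_{-q}T_q=w+|q|^2$. Since
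$\theta=\frac12T_{-q_0}$, this gives
\begin{equation}\label{eq:theta}
\theta(x)S+q_0\theta(x)=k_0x,\qquad 2(\theta(x),\theta(z))=k_0(x,z).
\end{equation}

Let $k\ge k_0$ be odd, and take $q$ from Lemma~\ref{lem:three} with $m=2k-w$.
For $v\in F$,
\[
\theta(T_qv)=kv+\tfrac12(q-q_0)T_qv\in F+P^r=F .
\]
Thus $T_q$ maps the orthonormal basis of $F$ to orthogonal vectors of norm $2k$
in $M$, which give a $k$-frame. Next, $\theta(2P^r)\subset P^r$, so
$2\delta F\subset M$. This gives a $4$-frame.

For $x,z\in M$, we have $2(x,z)\in\ZZ$, and $k_0(x,z)\in2\ZZ$ by
(\ref{eq:theta}). As $k_0$ is odd, $(x,z)$ is an even integer. Hence $L(S,u)$
is integral. Its determinant divides both $4^{4r}$ and $k_0^{4r}$, so it
is~$1$. The lattice is odd because it has vectors of norm $k_0$.
\end{proof}

\subsection{Short vectors}

Let $\varepsilon\in\{0,1\}$ be the parity of $w$. Define matrices $G,H$ over
$\FF_4$ by
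\[
S+\varepsilon I\equiv G+\delta H\pmod{2\OO}.
\]
Call a word of $\FF_4^r$ {\em admissible} if its $s$th entry is $0$ or $u_s$
for every $s$. The admissible words are the reductions modulo $P$ of the
vectors of $F$.

\begin{lem}\label{lem:cong}
\begin{itemize}
\item[\rm(a)] If $x\in M$, then $x\equiv\theta(x)G\pmod P$.
\item[\rm(b)] Let $x=\delta x'$, where $x'\in\OO^r$ and
$x'\equiv y+\delta y'\pmod{2\OO}$ with $y,y'\in\FF_4^r$. Then
$\theta(x)\in\OO^r$ if and only if $yG=0$, and in that case
\[
\theta(x)\equiv y+\bar yH+y'G\pmod P .
\]
\item[\rm(c)] Suppose that $z,\theta(z)\in\OO^r$ and
$\theta(z)_s\notin\Lambda u_s$ for all $s$. Then
$(x,z)\equiv(x,x)/2\pmod2$ for all $x\in M$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Reduce the first equation of (\ref{eq:theta}) modulo $P$.

(b) We have $\theta(x)=\bi\delta^{-1}(x'S-q_1x')$, where
$q_1=\delta^{-1}q_0\delta$ is $\bj-\bk$ or $\bi$. In both cases
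$q_1\equiv\varepsilon+\delta\pmod{2\OO}$. Therefore
\[
x'S-q_1x'\equiv(y+\delta y')(G+\delta H)+\delta y
\equiv yG+\delta(y+\bar yH+y'G)\pmod{2\OO}.
\]

(c) In the orthonormal basis of $F$, all coordinates of $\theta(z)$ lie in
$\frac12+\ZZ$, and those of $\theta(x)$ are integers. Hence
$2(\theta(x),\theta(z))\equiv(\theta(x),\theta(x))\pmod2$. Now use
(\ref{eq:theta}).
\end{proof}

\begin{lem}\label{lem:short}
Assume that
\begin{itemize}
\item[$(\star)$] every row of $G$ has two equal nonzero entries in positions
$s,t$ with $u_s\ne u_t$.
\end{itemize}
Then every nonzero $x\in M$ with $(x,x)\le6$ is of one of two kinds.
\begin{itemize}
\item[\rm(1)] $x\bmod P$ is a nonzero word of weight at most $(x,x)$ in the row
space of $G$.
\item[\rm(2)] $x=\delta x'$, and $y=x'\bmod P$ has weight $(x,x)/2\in\{2,3\}$.
Moreover $yG=0$, and $y+\bar yH+c$ is admissible for some $c$ in the row space
of $G$.
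\end{itemize}
\end{lem}
\begin{proof}
If $x\notin P^r$, use Lemma~\ref{lem:cong}\,(a). Otherwise $x=\delta x'$ with
$(x',x')\le3$, and we use Lemma~\ref{lem:cong}\,(b). If $y=0$, then $x'$ has a
single nonzero entry, of norm $2$. Then $y'G$ is a nonzero multiple of a row of
$G$, which is not admissible by $(\star)$. So $y\ne0$. As $G$ has no zero row,
$y$ has weight at least $2$, and so all nonzero entries of $x'$ are units.
\end{proof}

Vectors of the second kind will often be excluded by the next observation.

\begin{lem}\label{lem:pair}
Let $\{u_s,u_t\}=\{\om,\ob\}$, and let $y_s,y_t,f\in\FF_4$ satisfy
$y_s+f\in\{0,u_s\}$ and $y_t+f\in\{0,u_t\}$.
\begin{itemize}
\item[\rm(i)] If $y_s=y_t$, then $f=y_s$.
\item[\rm(ii)] If $y_s\ne0=y_t$, then $f\ne\bar y_s$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) holds because $u_s\ne u_t$. In (ii), $f=\bar y_s$ would give
$\bar y_s=u_t$, and then $y_s+f=1$.
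\end{proof}

\subsection{Frames of norm $6$}

Call a cyclic sequence of at least three nonzero vectors $v_s\in\FF_4^m$ a
{\em good cycle} if $v_{s-1}+v_{s+1}\in\{\om v_s,\ob v_s\}$ for all $s$.

\begin{lem}\label{lem:six}
Suppose that $G_{st}=p_sp_t^*$ for vectors $p_1,\dots,p_r\in\FF_4^m$. Suppose
also that suitable nonzero multiples $v_s=g_sp_s$ can be partitioned into good
cycles. Then $L(S,u)$ contains a $6$-frame.
\end{lem}
\begin{proof}
For each position $s$, take the four vectors that vanish except at the
consecutive positions $s-1,s,s+1$ of its cycle, where their entries $(a,h,b)$
are
\[
\begin{array}{ll}
\bigl(\bj,\ \tfrac12(1+\bi-\bj-\bk),\ 1\bigr),&
\bigl(\bj,\ \tfrac12(1+\bi+\bj+\bk),\ -1\bigr),\\[3pt]
\bigl(\bk,\ \tfrac12(1-\bi-\bj+\bk),\ \bi\bigr),&
\bigl(\bk,\ \tfrac12(1-\bi+\bj-\bk),\ -\bi\bigr).
\end{array}
\]
These four are orthogonal and have norm $3$. For any two of these triples
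$(a,h,b)$ and $(a',h',b')$, equal or not, we have $(h,a')+(b,h')=0$ and
$(b,a')=0$. Hence all $4r$ vectors are orthogonal. Modulo $P$, each triple is
$(1,\ob,1)$.

Apply quaternion conjugation in every position $s$ for which
$v_{s-1}+v_{s+1}=\om v_s$. Then multiply position $s$ on the right by
$g_s\in\{1,\om,\ob\}$, for every $s$. These maps are isometries of $\OO^r$.
Each resulting vector $z$ satisfies $\sum_sz_sp_s=0$ over $\FF_4$, so
$\theta(2z)\equiv zG=0\pmod P$. Thus the vectors $2z$, of norm $12$, lie
in~$M$.
\end{proof}

\section{Frames of extremal odd unimodular lattices and Type~I $\ZZ_k$-codes}
\label{sec:main}

For each $n=4r$ we give $S$ and $u$, and put $L_n=L(S,u)$. Recall that norms in
$M$ are twice those in $L_n$.

\subsection{Dimensions 12, 16 and 20}

Take $u=(1,\dots,1)$ and $S=2I-XX^*$, where $X^T$ is
\[
(1+\bj,\,1,\,1),\qquad(1,\,1,\,1,\,1),\qquad
\begin{pmatrix}1&1&1&1&0\\0&0&1&-1&1+\bj\end{pmatrix}
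\]
for $r=3,4,5$, respectively. Since $X^*X=4I$, we have $S^2=4I$. The diagonal
entries of $S$ are $0$ or $1$. The other entries are $0$, or are congruent to
$1$ or $1+\bj$ modulo $2\Lambda$.

\begin{prop}\label{prop:small}
$L_{12},L_{16}$ and $L_{20}$ have $2$-frames and no vector of norm $1$.
\end{prop}
\begin{proof}
Here $F=\Lambda^r$ and $S$ has entries in $\Lambda$. So $2F\subset M$, which
gives a $2$-frame, and $M\subset\Lambda^r$ by Lemma~\ref{lem:cong}\,(a).
A vector of norm $2$ in $M$ would be $x=ge_s+g'e_t$ with $g,g'\in Q$, and it
would satisfy $xS=(\bj+\bk)x$ over the commutative ring $\Lambda/2\Lambda$. We
calculate in this ring.

If $s\ne t$, position $s$ gives $g(S_{ss}+\bj+\bk)=g'S_{ts}$. The left side has
three terms, or is $\bj+\bk$ or $1+\bi$. The right side has at most one term,
or is $1+\bj$ or $\bi+\bk$. So they differ.

If $s=t$, then $g'=gh$ with $h\in\{\bi,\bj,\bk\}$. The element $1+h$
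annihilates $S_{ss}+\bj+\bk$, which forces $S_{ss}=0$ and $h=\bi$. It also
annihilates the other entries of row $s$. But one of these is $1$ or $1+\bj$, a
contradiction.
\end{proof}

\subsection{Dimension 28}

Index the positions by $\ZZ_7$. Take the classical weighing matrix
$S_{st}=a_{s+t}$, where
\[
(a_0,\dots,a_6)=(-1,1,1,0,1,0,0),\qquad\text{and take}\qquad
u=(\om,1,\om,\ob,1,\ob,1).
\]
Then $S^2=4I$. The rows of $G$ are the seven nonzero words of a binary simplex
code, and row $t$ has support $R_t=\{0,1,2,4\}-t$. Condition $(\star)$ holds,
since $u$ takes no value four times.

\begin{prop}\label{prop:28}
$L_{28}$ has no vector of norm $1$ or $2$.
\end{prop}
\begin{proof}
Let $x\in M$ be nonzero with $(x,x)\le4$. No two rows of $G$ are proportional,
so $x$ is of the first kind. The nonzero words of the row space of $G$ over
$\FF_4$ have weight $6$, apart from the multiples of the rows. Hence $x=x'g$,
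where $g$ is a unit, $x'$ has entries in $Q$ on some $R_t$ and vanishes
elsewhere, and one entry of $x'$ is $1$. Since $S$ is real,
$\theta(x)=\theta(x')g$.

Let $\pi:\Lambda\to\FF_2$ be the sum of the coefficients of $\bj$ and $\bk$. It
vanishes on $2\OO$ and on $q_0Q$, so $x'S-q_0x'\in2\OO^7$ gives $\pi(x')G=0$.
The word $\pi(x')$ is supported on at most three points of $R_t$. Any three
rows of $G$ indexed by $R_t$ are independent, because they are distinct and all
have a $1$ in column $t$. Thus $\pi(x')=0$, that is, $x'\in\ZZ[\bi]^7$.

For $s\in R_t$, we now have $(x'S)_s\in\ZZ[\bi]$ and $q_0x'_s=\pm\bj\pm\bk$.
Hence $\theta(x)_s\notin\Lambda g$. Since $\theta(x)_s\in\Lambda u_s$, it
follows that $\theta(x)_s\equiv u_s\not\equiv g\pmod P$. So $u$ omits a value
on $R_t$, and Lemma~\ref{lem:cong}\,(a) gives
\[
x_t\equiv\sum_{s\in R_t}u_s\pmod P .
\]
The only sets on which $u$ omits a value are $R_0=\{0,1,2,4\}$ and
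$R_3=\{1,4,5,6\}$. For $t=0$ the sum is $0$, while $x_0$ is a unit. For $t=3$
the sum is $\om$, while $x_3=0$. Both cases are impossible.
\end{proof}

\subsection{Dimensions 32 and 40}

Group the positions into pairs, numbered $0,1,\dots$, and let $u$ be
$(\om,\ob)$ on each pair.

For $r=8$, let $W$ be the real matrix of left multiplication by $\bi+\bj+\bk$
on $\Lambda$. It is skew-symmetric, its off-diagonal entries are $\pm1$, and
$W^2=-3I$. Put
\[
S=I_4\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}
+\bi W\otimes\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}.
\]
The two $2\times2$ matrices anticommute, so $S^2=2I+6I=8I$.

For $r=10$, put $f_\pm=(1,\pm1)$, $J=f_+^Tf_+$, $J'=f_-^Tf_-$, $E=f_+^Tf_-$
and $V=J-I_2$, and let
\[
S=\begin{pmatrix}
V&J'&J'&-J&-J\\
J'&V&J'&E&\bi E\\
J'&J'&V&\bi E&E\\
-J&E^T&-\bi E^T&V&-J\\
-J&-\bi E^T&E^T&-J&V
\end{pmatrix}.
\]
Use the basis $f_\pm/\sqrt2$ on each pair, and write $a^\pm$ for these vectors
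on pair $a$. Then $S$ splits into three blocks, on $\{0^-,1^-,2^-\}$,
$\{0^+,3^+,4^+\}$ and $\{1^+,2^+,3^-,4^-\}$. They are
\[
2J_3-3I_3,\qquad 3I_3-2J_3,\qquad
\begin{pmatrix}I_2&2K\\2K^*&-I_2\end{pmatrix}
\quad\text{with } K=\begin{pmatrix}1&\bi\\\bi&1\end{pmatrix}.
\]
Hence $S^2=9I$.

In both cases $G$ is the all-one matrix, so $(\star)$ holds. The matrix $H$ is
constant on the block $(a,b)$, with value $h_{ab}\in\FF_2$, and $h_{aa}=0$.
For $r=8$, $h_{ab}=1$ whenever $a\ne b$. For $r=10$, $h_{ab}=1$ exactly when
$\{a,b\}$ is $\{1,4\}$ or $\{2,3\}$. In either case,
\begin{equation}\label{eq:tri}
\text{for all $b\ne b'$ there is $a\ne b,b'$ with }\
h_{bb'}+h_{ab}+h_{ab'}=1 .
\end{equation}
Indeed, this is clear for $r=8$. For $r=10$, take $a=0$ if $h_{bb'}=1$.
Otherwise we may assume $b\ne0$, and we take the $a$ with $h_{ab}=1$.

\begin{prop}\label{prop:32}
$L_{32}$ and $L_{40}$ have $6$-frames and no nonzero vector of norm less
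than $4$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:six} applies with $p_s=1$ and the good cycles
\[
(1,1,\om,\om,1,1,\om,\om),\qquad(1,1,\om,\om,1,1,\om,\om,\ob,\ob).
\]

Let $x\in M$ be nonzero with $(x,x)\le6$. As $r\ge8$, it is of the second kind.
By Lemma~\ref{lem:cong}\,(a), the entries of $\theta(x)\bmod P$ sum to zero.
They lie in $\{0,\om,\ob\}$, so an even number of them are nonzero. Thus
$\theta(x)$ has even norm, and $(x,x)=4$ by (\ref{eq:theta}).

So $y$ has two nonzero entries, both equal to some $\lambda$, lying in the
pairs $b$ and $b'$. The word $c$ is constant, and $\bar yH+c$ takes the value
$f_a=c+\bar\lambda(h_{ab}+h_{ab'})$ on pair $a$. By Lemma~\ref{lem:pair}\,(i),
$f_a=0$ for $a\ne b,b'$. If $b=b'$, this gives $f_b=c=0$, whereas
Lemma~\ref{lem:pair}\,(i) requires $f_b=\lambda$. If $b\ne b'$, take $a$ as in
(\ref{eq:tri}). Then $f_b=f_b+f_a=\bar\lambda$, contrary to
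Lemma~\ref{lem:pair}\,(ii).
\end{proof}

\subsection{Dimension 36}

The positions form three triples $A=\{A_0,A_1,A_2\}$, $B$ and $D$. Put
$p_s=(1,0)$ on $A$, $p_s=(0,1)$ on $B$, and $p_s=(1,\om^a)$ at $D_a$. Let $X$
be the $9\times2$ matrix over $\ZZ[\om]$ with these rows, and let $\Pi$ be the
orthogonal projection onto the vectors that are constant on $A$ and on $B$.
Define
\[
S=XX^*-3\Pi+N,\qquad
N=\left[\begin{pmatrix}\bi&1+\bi\\-1+\bi&-\bi\end{pmatrix}
\otimes(Z-Z^T)\right]\oplus O_3 ,
\]
where $O_3$ is the zero matrix on $D$.
Since $X^*X=6I$ and $\Pi X=X$, we have $(XX^*-3\Pi)^2=9\Pi$. The $2\times2$
matrix in $N$ is skew-Hermitian with square $-3I$, and $(Z-Z^T)^2=J-3I$. So $N$
is Hermitian, $N^2=9(I-\Pi)$ and $N\Pi=\Pi N=0$. Hence $S^2=9I$.

On $(A\cup B)\times(A\cup B)$ the matrix $S$ agrees with $N$, and its other
entries lie in $\ZZ[\om]$. It follows that $G_{st}=p_sp_t^*$. Also $H_{st}=1$
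if $s,t\in A\cup B$ have different subscripts, and $H_{st}=0$ otherwise. Take
\[
u=(\ob,\om,\om\mid\om,1,\om\mid\ob,\ob,1).
\]
Condition $(\star)$ holds, since every row of $G$ is a nonzero constant on $A$
or on $B$.

Table~\ref{Tab:z} defines five vectors $z_m=\delta(y_m+\delta y'_m)$ in
$\OO^9$. Each has $y_mG=0$, and the last column comes from
Lemma~\ref{lem:cong}\,(b). Comparing it with $u$, we see that $z_1,z_2$ satisfy
Lemma~\ref{lem:cong}\,(c) and that $z_3,z_4,z_5\in M$. So for $x\in M$,
\begin{equation}\label{eq:z}
(x,z_1)\equiv(x,z_2)\equiv\tfrac12(x,x),\qquad
(x,z_3)\equiv(x,z_4)\equiv(x,z_5)\equiv0\pmod2 .
\end{equation}

\begin{table}[thb]
\caption{Five test vectors in dimension $36$}\label{Tab:z}
\[
\begin{array}{c|c|c|c}
m&y_m&y'_m&\theta(z_m)\bmod P\\\hline
1&(1,\ob,\om\mid0,0,0\mid0,0,0)&\om e_{A_0}&
(\om,\ob,\ob\mid1,\om,\ob\mid\om,\om,\om)\\
2&(0,0,0\mid\ob,1,\om\mid0,0,0)&\om e_{B_0}&
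(\om,1,\ob\mid\ob,\om,\ob\mid\om,1,\ob)\\
3&(0,1,1\mid0,\ob,\ob\mid0,0,0)&0&(0,\om,\om\mid0,0,0\mid0,0,0)\\
4&(\ob,0,\ob\mid1,0,1\mid0,0,0)&0&(0,0,0\mid\om,0,\om\mid0,0,0)\\
5&(\om,\om,\ob\mid1,\ob,\ob\mid0,\ob,0)&0&(\ob,0,0\mid0,1,0\mid0,\ob,0)
\end{array}
\]
\end{table}

\begin{prop}\label{prop:36}
$L_{36}$ has a $6$-frame and no nonzero vector of norm less than $4$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:six} applies with the good cycle
\[
(1,0),\,(0,1),\,(1,\om),\,(\ob,0),\,(0,\om),\,(\ob,\ob),\,
(\om,0),\,(0,\ob),\,(\om,1).
\]

Let $x\in M$ be nonzero with $(x,x)\le6$. A nonzero word in the row space of
$G$ vanishes exactly on $A$, on $B$, or at one point of $D$. So if $x$ is of
the first kind, it has norm $6$ and vanishes on $A$ or on $B$. Then $(x,z_1)=0$
or $(x,z_2)=0$, contrary to (\ref{eq:z}).

Let $x$ be of the second kind, so that $\sum_sy_sp_s=0$. The parity of
$(x,z_m)$ is $\sum_s\Tr(y_s\overline{(y_m)_s})$. A nonzero entry $y_s=\sigma$
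contributes $1$ to this sum exactly when $(y_m)_s\notin\{0,\sigma\}$. The
following table lists these contributions as {\em signatures}, for $m=1,3,4,5$
on $A$ and for $m=2,3,4,5$ on $B$.
\[
\begin{array}{c|ccc|ccc}
\text{entry}&A_0&A_1&A_2&B_0&B_1&B_2\\\hline
1&0011&1001&1011&1000&0101&1101\\
\om&1010&1100&0111&1011&1101&0111\\
\ob&1001&0101&1100&0011&1000&1010
\end{array}
\]

If $y$ has weight $2$, it has two equal entries, both in $A$ or both in $B$. By
(\ref{eq:z}) their signatures agree. But in each row of the table, the three
signatures on $A$ are distinct, and so are the three on $B$.

If $y$ has weight $3$, then it meets both $A$ and $B$ by (\ref{eq:z}). So it
has an entry $\sigma$ in $A$, an entry $\tau$ in $B$, and the entry $\sigma$ at
the position $D_a$ with $\tau=\sigma\om^a$. The signatures of the first two
entries both begin with $1$. The entry in $D$ contributes only for $m=5$, and
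it does so exactly when $(\sigma,\tau)$ is $(1,\om)$ or $(\om,\ob)$.

For these two pairs $(\sigma,\tau)$, the two signatures must therefore differ
in the last digit. However, the candidates all end in $1$ for the first pair,
and all end in $0$ for the second. For any other pair the two signatures must
be equal. However, the only signatures that begin with $1$ and occur on both
sides are $1011$ and $1010$, and they belong to the two pairs just excluded.
\end{proof}

\subsection{Dimension 44}

The positions are $A$, $B$ and $(a,b)$ with $a,b\in\{0,1,2\}$. Put
$\om'=\om-\bj-\bk$. This is a unit of order $3$ with
$\om'\equiv\om+\delta\pmod{2\OO}$. Let
\[
Y=\begin{pmatrix}1&1&1\\1&\ob&\om\end{pmatrix},\qquad
E=\begin{pmatrix}\om&-\om&-\om\\-\om&\om'&-\om'\\-\om&-\om'&\om'\end{pmatrix},
\qquad\mathbf 1=(1,1,1),
\]
\[
S=\begin{pmatrix}O_2&Y\otimes\mathbf1\\
(Y\otimes\mathbf1)^*&Z\otimes E+Z^T\otimes E^*-I_9\end{pmatrix}.
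\]
The orthogonal real vectors $(1,1,1)$, $(2,-1,-1)$, $(0,1,-1)$ diagonalize $E$,
with eigenvalues $-\om,2\om,2\om'$. So $S$ splits into the two blocks
$2(U+U^2)-I$ with $U=\om Z$ and $U=\om'Z$, and the block
\[
\begin{pmatrix}O_2&\sqrt3\,Y\\\sqrt3\,Y^*&-\Sigma\end{pmatrix},\qquad
\Sigma=I+\om Z+\ob Z^2 .
\]
Here $U^3=I$, $YY^*=3I$, $Y\Sigma=0$, $\Sigma^2=3\Sigma$ and
$Y^*Y+\Sigma=3I$. Hence $S^2=9I$.

We have $G_{st}=p_sp_t^*$ with $p_A=(1,0)$, $p_B=(0,1)$ and
$p_{(a,b)}=(1,\om^a)$. Call $A,B,(0,0),(1,0),(2,0)$ the {\em base positions},
and call $\{(a,1),(a,2)\}$ the {\em pair} $a$. Then $H_{st}=1$ if $s$ and $t$
lie in different pairs, and $H_{st}=0$ otherwise. Let $u$ be
$(\om,\om,1,1,\om)$ on the base positions and $(\om,\ob)$ on each pair.
Condition $(\star)$ holds, since each row of $G$ is a nonzero constant on some
pair.

\begin{prop}\label{prop:44}
$L_{44}$ has a $6$-frame and no nonzero vector of norm less than $4$.
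\end{prop}
\begin{proof}
Lemma~\ref{lem:six} applies with the two good cycles
\[
\begin{array}{l}
(1,0),\,(0,1),\,(1,\om),\,(\om,\om),\,(\om,1)\qquad\text{and}\\[2pt]
(1,1),\,(\ob,1),\,(\ob,\om),\,(\om,\om),\,(\om,\ob),\,(1,\ob).
\end{array}
\]

Nonzero words in the row space of $G$ have weight $8$ or $10$. So a nonzero
$x\in M$ with $(x,x)\le6$ is of the second kind. Write $c_s=\gamma p_s^*$ with
$\gamma\in\FF_4^2$, and let $c_a$ be the value of $c$ on pair $a$. Let $\xi_a$
be the sum of the entries of $y$ on pair $a$. The word $\bar yH+c$ equals $c$
on the base positions, and on pair $b$ it takes the value
\[
f_b=c_b+\sum_{a\ne b}\bar\xi_a .
\]
By Lemma~\ref{lem:pair}\,(i), $f_b=0$ whenever $y$ vanishes on pair $b$.

For the base positions, the vectors $u_sp_s$ are
$(\om,0),(0,\om),(1,1),(1,\om),(\om,1)$. Any four of them form a basis of
$\FF_4^2$ over $\FF_2$. The condition $c_s\in\{0,u_s\}$ means
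$\Tr(\gamma(u_sp_s)^*)=0$. Hence $c=0$ whenever $y$ has at most one nonzero
entry in the base positions. There are three cases.

Suppose that $y$ meets no pair. Then all $c_b$ vanish, so $c=0$ and $y$ is
admissible. Now $\sum_sy_sp_s=0$ is an $\FF_2$-linear relation among two or
three of the five vectors above, which is impossible.

Suppose that $y$ meets only the pair $a$. Then $c_b=\bar\xi_a$ for both
$b\ne a$. Since $c_b=c_A+c_B\ob^{\,b}$, this gives $c_B=0$ and
$f_a=c_a=\bar\xi_a$. By Lemma~\ref{lem:pair}\,(ii), both entries of $y$ on pair
$a$ are nonzero. So $c=0$, and hence $\xi_a=f_a=0$. This contradicts
Lemma~\ref{lem:pair}\,(i).

Suppose that $y$ meets at least two pairs. Then $c=0$, and
$\xi_0+\xi_1+\xi_2=0$. The latter follows from $f_b=0$ if some pair $b$ is
missed, and otherwise from the first coordinate of $\sum_sy_sp_s=0$. Thus
$f_b=\bar\xi_b$ for every $b$. Some pair contains exactly one nonzero entry of
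$y$, and this contradicts Lemma~\ref{lem:pair}\,(ii).
\end{proof}

\subsection{All frames, and Type~I $\ZZ_k$-codes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:const}, $L_n$ is odd and unimodular. By
Propositions~\ref{prop:small}--\ref{prop:44}, it has no nonzero vector of norm
less than $\mu_n$. The same results give $k$-frames for the following $k$:
\[
\begin{array}{ll}
k=2\text{ and all odd }k\ge3&(n=12,16,20),\\
k=4\text{ and all odd }k\ge3&(n=28),\\
k=4,6\text{ and all odd }k\ge5&(n=32,36,40,44).
\end{array}
\]
In each case every integer $k\ge\mu_n$ is a multiple of a listed value, so
Lemma~\ref{lem:frame} gives a $k$-frame. In particular the minimum norm is
$\mu_n$, and there is no $k$-frame with $k<\mu_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We need Type~I codes with $d_E=k\mu_n$. For $k\ge\mu_n$,
Theorem~\ref{thm:main} gives a Type~I code $C$ with $A_k(C)\cong L_n$. Thus
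$\min\{k,d_E(C)/k\}=\mu_n$, and $d_E(C)=k\mu_n$ if $k>\mu_n$. If $k=\mu_n$, we
get $d_E(C)\ge k\mu_n$. Equality then follows from the standard upper bounds
for our lengths, which are $4\lfloor n/24\rfloor+4$ for $k=2$,
$3\lfloor n/12\rfloor+3$ for $k=3$, and $8\lfloor n/24\rfloor+8$ for $k=4$
(see~\cite{RS-bound,RS-Handbook}).

The cases $k<\mu_n$ concern only binary and ternary codes and are classical
\cite[Tables~X and XII]{RS-Handbook}. There are binary Type~I codes of minimum
weight $6$ at length $28$, and of minimum weight $8$ at lengths $32,36,40,44$.
There are ternary self-dual codes of minimum weight $12$ at lengths $36,40,44$.
At length $32$, the ternary bound above is $9$, so there is no extremal code
for $k=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachoc} C. Bachoc,
Applications of coding theory to the construction of modular lattices,
{\sl J. Combin. Theory Ser.~A} {\bf 78} (1997), 92--119.

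\bibitem{BDHO} E. Bannai, S. T. Dougherty, M. Harada and M. Oura,
Type~II codes, even unimodular lattices, and invariant rings,
{\sl IEEE Trans. Inform. Theory} {\bf 45} (1999), 1194--1205.

\bibitem{Chapman} R. Chapman,
Double circulant constructions of the Leech lattice,
{\sl J. Austral. Math. Soc. Ser.~A} {\bf 69} (2000), 287--297.

\bibitem{CS-odd} J. H. Conway and N. J. A. Sloane,
A note on optimal unimodular lattices,
{\sl J. Number Theory} {\bf 72} (1998), 357--362.

\bibitem{SPLAG} J. H. Conway and N. J. A. Sloane,
{\sl Sphere Packings, Lattices and Groups}, 3rd ed., Springer, New York, 1999.

\bibitem{CSm} J. H. Conway and D. A. Smith,
{\sl On Quaternions and Octonions}, A K Peters, Natick, 2003.

\bibitem{GS} A. V. Geramita and J. Seberry,
{\sl Orthogonal Designs: Quadratic Forms and Hadamard Matrices},
Marcel Dekker, New York, 1979.

\bibitem{GH01} T. A. Gulliver and M. Harada,
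Orthogonal frames in the Leech lattice and a Type~II code over $\ZZ_{22}$,
{\sl J. Combin. Theory Ser.~A} {\bf 95} (2001), 185--188.

\bibitem{Harada} M. Harada,
Extremal Type~I $\ZZ_k$-codes and $k$-frames of odd unimodular lattices,
{\sl IEEE Trans. Inform. Theory} {\bf 61} (2015), 72--81; arXiv:1503.04584.

\bibitem{HM12} M. Harada and T. Miezaki,
On the existence of extremal Type~II $\ZZ_{2k}$-codes,
{\sl Math. Comp.} {\bf 83} (2014), 1427--1446.

\bibitem{HM13} M. Harada and T. Miezaki,
On the existence of frames of some extremal odd unimodular lattices and
self-dual $\ZZ_k$-codes, arXiv:1301.5172.

\bibitem{HMV} M. Harada, A. Munemasa and B. Venkov,
Classification of ternary extremal self-dual codes of length 28,
{\sl Math. Comp.} {\bf 78} (2009), 1787--1796.

\bibitem{Miezaki} T. Miezaki,
Frames in the odd Leech lattice,
{\sl J. Number Theory} {\bf 132} (2012), 2773--2778.

\bibitem{RS-bound} E. M. Rains and N. J. A. Sloane,
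The shadow theory of modular and unimodular lattices,
{\sl J. Number Theory} {\bf 73} (1998), 359--389.

\bibitem{RS-Handbook} E. M. Rains and N. J. A. Sloane,
Self-dual codes, in {\sl Handbook of Coding Theory},
Elsevier, Amsterdam, 1998, 177--294.

\bibitem{Serre} J.-P. Serre,
{\sl A Course in Arithmetic}, Springer, New York, 1973.

\end{thebibliography}

\end{document}
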